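\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.7]{geometry}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Sp{\mathbb{S}}
\newcommand\D{\mathbb{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{int}

\title{Monomial charts and the Milnor fiber boundary\\
of a Newton non degenerate surface singularity}
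\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Curmi's theorem: for a Newton non degenerate function
on a toric threefold, the boundary of the Milnor fiber is a graph manifold which
depends only on the Newton polyhedron. The proof uses smooth charts of a toric
resolution in which the function and the distance to the origin are both exactly
monomial. The same charts give an explicit plumbing graph.
\end{abstract}

\section{Introduction}

Since Milnor's book \cite{Mil68}, the nearby levels of a holomorphic germ $f$
have been a main source of topological information about its zero set $V(f)$.
Hamm \cite{Ham71} and L\^e \cite{Le77} showed that these \textbf{Milnor fibers}
are still defined on a singular ambient germ $(X,0)$. They are smooth as soon as
$f$ vanishes on $\Sing(X)$.

If $\dim X=3$, the \textbf{boundary} $\partial F$ of the Milnor fiber is then a
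closed oriented $3$-manifold. When $V(f)$ has an isolated singularity,
$\partial F$ is its link. Mumford \cite{Mum61} described such links by plumbing
circle bundles, so they are \textbf{graph manifolds} in the sense of Waldhausen
\cite{Wal67}. For Newton non degenerate isolated singularities in $\C^3$, Oka
\cite{Oka87} read the plumbing graph from the Newton polyhedron.

For non-isolated singularities, $\partial F$ is no longer the link, but it is
still a graph manifold. Michel and Pichon \cite{MP16} proved this for $X=\C^3$,
and Fern\'andez de Bobadilla and Menegon Neto \cite{FM14} for $X$ with an
isolated singularity. Both proofs analyse the vanishing zone, the part of
$\partial F$ close to the singular curve of $V(f)$. N\'emethi and Szil\'ard
\cite{NS12} gave an algorithmic proof for $X=\C^3$. Curmi extended their method
to arbitrary $X$ in \cite{CurA}, and deduced in \cite{CurB} the following
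result, of which we give a new proof.

\begin{theo}
Let $\sigma$ be a $3$-dimensional strongly convex rational cone in a lattice of
rank $3$, and let $(X,0)$ be the germ of the associated toric variety at its
fixed point. Let $f\colon(X,0)\to(\C,0)$ be a Newton non degenerate function
vanishing on $\Sing(X)$. Then $\partial F$ is a graph manifold, and up to
orientation-preserving diffeomorphism it depends only on the local Newton
polyhedron of $f$.
\end{theo}

The proof in \cite{CurA,CurB} chooses a second, generic function $g$ and
identifies $\partial F$ with the link of the real analytic germ $\{f=|g|^k\}$.
This germ is modified, normalized, compared locally with complex surfaces and
resolved. The toric computation must then follow both $f$ and $g$.

We work instead with the equations $f=\delta$, $\rho=\eps$ which define
$\partial F$, where $\rho$ is the squared distance to the origin. In a toric
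resolution, $\partial F$ lies close to a compact nodal curve $\cC$. Along $\cC$,
two different coordinates are available to absorb the unit factors of $f$ and of
$\rho$, so both equations become exactly monomial. They can then be solved:
$\partial F$ is a bundle of circles over the smooth part of $\cC$, and a union
of thickened tori at each node. The same charts, with a parameter, show that
$\partial F$ does not change when the coefficients of $f$ move. There is no
auxiliary function, no real analytic singularity to resolve, and no separate
study of the vanishing zone.

Several ideas come from earlier work. Cutting a Milnor fiber along the strata of
a normal crossings divisor is the method of A'Campo \cite{AC75}; see
\cite{CPS,Pop25} for its logarithmic form. The curve $\cC$, its two kinds of
nodes and its cyclic coverings appear in \cite{NS12,CurA,CurB}. The toric
resolution of a non degenerate function is classical \cite{Var76,Oka97}. Joining
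two functions by a non degenerate family is the strategy of Oka \cite{Oka82},
who proved that the Newton boundary determines the Milnor fibration on $\C^n$.
We compute Euler numbers from relations between lattice vectors, as in
\cite{Oka87}, and we find the plumbing pieces directly in the $3$-manifold, as
Sigur\dh sson \cite{Sig17} does for another family of singularities.

The paper has three further sections.
\begin{itemize}
\item Section \ref{sec general} describes $\partial F$ whenever $f$ and $\rho$
are monomial up to units.
\item Section \ref{sec toric} checks this condition on a toric resolution and
completes the proof of the Theorem.
\item Section \ref{sec graph}, which is not needed for the Theorem, makes it
effective by giving a plumbing graph in terms of the Newton polyhedron.
\end{itemize}

\section{Milnor fiber boundary in a normal crossings model}\label{sec general}

\subsection{The Milnor fiber on a singular germ}

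We say that a statement holds \textbf{for $\delta\ll\eps\ll1$} if, for every
sufficiently small $\eps>0$, it holds for all sufficiently small $\delta>0$.

Embed $(X,0)$ in a complex vector space, and let $\rho$ be the squared Hermitian
norm. If $X\setminus V(f)$ is smooth, the \textbf{Milnor fiber} of $f$ is
$F=\{f=\delta,\ \rho\le\eps\}$ for $\delta\ll\eps\ll1$, see \cite{Ham71,Le77}.
As usual, the embedding may be chosen freely. We orient
$\partial F=\{f=\delta,\ \rho=\eps\}$ as the boundary of the complex manifold
$F$.

\subsection{Graph manifolds}

\begin{defn}
A \textbf{plumbing graph} $\Gamma$ is a finite graph with a genus and an Euler
number at each vertex, and a sign on each edge. For each vertex, take the
oriented circle bundle with that Euler number over the closed oriented surface
of that genus. For each end of an edge, remove the interior of a solid torus
$\D\times\Sp^1$ lying over a disc $\D$ of the base. For each edge, glue the two
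tori $\partial\D\times\Sp^1$ by
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, according to its
sign. The resulting oriented manifold $L_\Gamma$ is called a \textbf{graph
manifold}.
\end{defn}

Here a disconnected graph gives a disjoint union. As in \cite{Neu81}, the
meridian $\partial\D\times\{1\}$ is oriented as the boundary of $\D$. If solid
tori with meridians $\lambda_j$ are removed from a bundle with fiber $\phi$ and
Euler number $e$, then in the first homology group of what remains we have
Mumford's relation \cite{Mum61}
\begin{equation}\label{eq euler}
e\,\phi+\sum\nolimits_j\lambda_j=0 .
\end{equation}

\begin{lemma}\label{lem plumb}
Suppose that a closed oriented $3$-manifold $L$ consists of disjoint oriented
circle bundles over compact connected oriented surfaces, joined along their
boundaries by thickened tori $[0,1]\times(\Sp^1)^2$. Suppose that in each
thickened torus the classes $\phi,\phi'$ of the fibers at the two ends are
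linearly independent. Then $L\cong L_\Gamma$, where $\Gamma$ has a vertex for
each bundle and a chain for each thickened torus.
\end{lemma}

\begin{proof}
In the first homology group of a thickened torus, choose a regular subdivision
of the cone spanned by $\phi$ and $\phi'$. Its rays have primitive generators
$\phi=\phi_0,\phi_1,\dots,\phi_\nu=\phi'$, and any two consecutive ones form a
basis. Cut the thickened torus into $\nu-1$ thinner ones, and fiber the $j$-th
by circles of class $\phi_j$. If $\nu=1$, absorb it into a neighbouring bundle.

Now the two fibers form a basis on every cutting torus. Close up each piece with
solid tori whose meridians are, up to sign, the neighbouring fibers. The
fibrations extend over these solid tori. The original gluing maps exchange
fibers and meridians up to sign and reverse orientation, so they are isotopic to
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
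\end{proof}

\subsection{The general result}

Let $Y$ be a complex manifold of dimension $3$, let $\rho\colon Y\to[0,\eps_1)$
be a smooth proper function, and let $f$ be a holomorphic function vanishing on
the compact set $E:=\rho^{-1}(0)$. We write
$x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$.

\begin{defn}
The pair $(f,\rho)$ is \textbf{monomial} if every point of $E$ is the origin of
holomorphic coordinates $x$ in which
\begin{equation}\label{eq monomial}
f=U\cdot x^a,\qquad \rho=R\cdot|x^b|^2,
\end{equation}
where $a,b\in\N^3$, $U$ is a holomorphic unit, and $R$ is smooth and positive.
\end{defn}

Assume that $(f,\rho)$ is monomial, and set
\[
Z:=\overline{f^{-1}(0)\setminus E},\qquad \cC:=E\cap Z,\qquad
L:=\{f=\delta,\ \rho=\eps\}.
\]
In the coordinates \eqref{eq monomial}, $E$ is the union of the planes
$\{x_i=0\}$ with $b_i>0$, and these have $a_i>0$. The set $Z$ is the union of
those with $a_i>0=b_i$. At a point of $\cC$, we can and will number the
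coordinates so that
\[
a_1>0,\quad b_1>0,\qquad a_2>0,\quad b_2=0 .
\]
If $a_3=0$, then $b_3=0$ and $\cC$ is the $x_3$-axis. If $a_3>0$, then $\cC$ is
the union of the $x_3$-axis and one other axis. Thus $\cC$ is a compact nodal
curve.

\begin{lemma}\label{lem close}
Every open neighbourhood $\Omega$ of $\cC$ contains $L$ for $\delta\ll\eps\ll1$.
\end{lemma}

\begin{proof}
The proper function $\rho$ is positive on the closed set $Z\setminus\Omega$, so
it has a positive lower bound there. If $\eps>0$ is below this bound, $f$ has no
zero on the compact set $\{\rho=\eps\}\setminus\Omega$. Take $\delta$ smaller
than the minimum of $|f|$ on this set.
\end{proof}

\begin{lemma}[Exact charts]\label{lem exact}
Every point $p\in\cC$ is the origin of an orientation-preserving smooth chart
$z$, with values in $\C^3$, such that
\[
f=z^a,\qquad\rho=|z^b|^2 ,
\]
and each $z_i$ is the product of $x_i$ by a nowhere vanishing smooth function.
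\end{lemma}

\begin{proof}
Put $\psi=R^{1/(2b_1)}$ and
\[
z_1=\psi\,x_1,\qquad z_2=(U\psi^{-a_1})^{1/a_2}\,x_2,\qquad z_3=x_3 .
\]
Then $f=z^a$, and $\rho=|z^b|^2$ because $b_2=0$. The differential of $z$ at $p$
is complex linear and invertible.
\end{proof}

Since $(a_1,a_2)$ and $(b_1,0)$ are independent, the map $(f,\rho)$ is a
submersion at the points of an exact chart where $f\neq0$. By Lemma
\ref{lem close}, $L$ is therefore a closed $3$-manifold for $\delta\ll\eps\ll1$.
We orient it as the boundary of $\{f=\delta,\ \rho\le\eps\}$.

\begin{prop}\label{prop graph}
For $\delta\ll\eps\ll1$, the manifold $L$ is a graph manifold.
\end{prop}

\begin{proof}
Around the nodes $p$ of $\cC$, take small disjoint polydiscs
$B_p=\{\max|z_i|\le\eta\}$ in exact charts. Removing their interiors from $\cC$
leaves a compact surface with boundary $\cC^\circ$. Choose a Riemannian metric
on $Y$ which is Euclidean in the coordinates $z$ near each $B_p$. Let
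$r\colon W\to\cC^\circ$ be a thin closed tube given by the normal exponential
map. Near $B_p$, the map $r$ is the projection onto a coordinate axis. Hence
$W\cap B_p$ is the part of $W$ over the two circles $\cC\cap\partial B_p$, and
$W\cup\bigcup_p\Int B_p$ is a neighbourhood of $\cC$. By Lemma \ref{lem close},
it contains $L$.

\smallskip
\emph{Over $\cC^\circ$.} Take an exact chart at $q\in\cC^\circ$. The functions
$z_1,z_2$ cut out $\cC$ transversally, and $r$ is the identity on $\cC^\circ$.
So $(z_1,z_2,r)$ maps a neighbourhood $W_q$ of $q$ in $W$ diffeomorphically onto
the product of an open bidisc and a compact neighbourhood $V_q$ of $q$ in
$\cC^\circ$. The compact set $r^{-1}(V_q)\setminus W_q$ misses $\cC$, so it
misses $L$ by Lemma \ref{lem close}. Therefore
\begin{equation}\label{eq smooth}
L\cap r^{-1}(V_q)\ \cong\
\{z_1^{a_1}z_2^{a_2}=\delta,\ |z_1|^{2b_1}=\eps\}\times V_q ,
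\end{equation}
since the first factor lies in the bidisc for $\delta\ll\eps\ll1$. This factor
consists of $\gcd(a_1,a_2)$ circles. The interiors of finitely many $V_q$ cover
$\cC^\circ$, so the same $\delta,\eps$ work everywhere. The circles are thus the
points of a finite unramified covering $S\to\cC^\circ$, and $L\cap W\to S$ is a
circle bundle.

Orient $S$ like $\cC$. On $\{f=\delta\}$, the pair $(z_1,r)$ is an oriented
system of local coordinates, and $\rho$ increases with $|z_1|$. Hence the fibers
are oriented by increasing $\arg z_1$.

\smallskip
\emph{At a node.} Write $z_i=e^{\tau_i}\theta_i$ with $\tau_i\in\R$ and
$\theta_i\in\Sp^1$. The equations of $L$ separate:
\begin{equation}\label{eq node}
L\cap B_p\ \cong\ \Lambda\times\{\theta\in(\Sp^1)^3:\ \theta^a=1\},
\end{equation}
where $\Lambda$ is the part of the line
$\{a\cdot\tau=\log\delta,\ 2b\cdot\tau=\log\eps\}$ on which all
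$\tau_i\le\log\eta$. It is compact because all $a_i$ are positive. The set
$L\cap\partial B_p$ is the part of $L\cap W$ over the two circles
$\cC\cap\partial B_p$, and $\tau$ takes a single value over each of them. So
$\Lambda$ is the segment joining these two distinct values. Thus $L\cap B_p$
consists of $\gcd(a_1,a_2,a_3)$ thickened tori, attached to $L\cap W$ along
their boundaries.

Along the oriented fibers at the two ends, the winding numbers of
$(z_1,z_2,z_3)$ are positively proportional to
\begin{equation}\label{eq winding}
(a_2,-a_1,0)\qquad\text{and}\qquad
\begin{cases}(0,-a_3,a_2)&\text{if }b_3>0,\\
(a_3,0,-a_1)&\text{if }b_3=0.\end{cases}
\end{equation}
These vectors are independent, so Lemma \ref{lem plumb} applies.
\end{proof}

\begin{prop}\label{prop family}
Let $(f_s)_{s\in[0,1]}$ be a smooth family of holomorphic functions on $Y$
vanishing on $E$. Suppose that near each point of $E\times[0,1]$ the pairs
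$(f_s,\rho)$ have the form \eqref{eq monomial}, where $a,b$ are constant,
$x,U,R$ depend smoothly on $s$, and $x$ vanishes at that point. Then the
manifolds $L_0$ and $L_1$ associated with $f_0$ and $f_1$ are
orientation-preserving diffeomorphic for $\delta\ll\eps\ll1$.
\end{prop}

\begin{proof}
The local form shows that $\bigcup_sZ_s\times\{s\}$ is closed in $Y\times[0,1]$.
The proofs of Lemmas \ref{lem close} and \ref{lem exact} therefore apply
unchanged on $Y\times[0,1]$. So for $\delta\ll\eps\ll1$, the compact set
$\bigcup_sL_s\times\{s\}$ is covered by charts $(z,s)$ in which its equations
are $z^a=\delta$ and $|z^b|^2=\eps$. These do not involve $s$. Hence this set is
a manifold, and its projection to $[0,1]$ is a proper submersion with
continuously oriented fibers. By Ehresmann's theorem, it is a trivial fibration.
\end{proof}

\begin{rk}
Let $(X,0)$ be any reduced germ of pure dimension $3$, with $X\setminus V(f)$
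smooth and dense, and let $\mathfrak m$ be its maximal ideal. Hironaka's theorem
gives a resolution, biholomorphic outside $V(f)$, on which the ideal
$f\mathfrak m$ is locally generated by a monomial. There the pair $(f,\rho)$ is
monomial. So Proposition \ref{prop graph} also reproves that $\partial F$ is a
graph manifold in the generality of \cite{CurA}.
\end{rk}

\section{Toric geometry and proof of the Theorem}\label{sec toric}

\subsection{The modification associated with the polyhedron}

Let $N$ be a lattice of rank $3$ with dual $M$, let $\sigma\subset N_\R$ be as
in the Theorem, and let $X=\Spec\C[\sigma^\vee\cap M]$, with dense torus $T$.
Write the non-zero germ $f$ as $\sum c_m\chi^m$, with $m\in\sigma^\vee\cap M$
and $c_0=0$.

\begin{defn}
The \textbf{local Newton polyhedron} of $f$ is
$P=\Conv(\Supp(f)+\sigma^\vee)$, where $\Supp(f)=\{m:c_m\ne0\}$. The germ $f$ is
\textbf{Newton non degenerate} if, for every compact face $\Delta$ of $P$, the
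truncation $f_\Delta=\sum_{m\in\Delta}c_m\chi^m$ and its differential have no
common zero in $T$.
\end{defn}

In \cite{CurB} it is also required that $V(f)$ contain no $2$-dimensional orbit.
We will not need this.

Embed $X$ by non-zero generators $m_j$ of the semigroup $\sigma^\vee\cap M$, so
that $\rho=\sum_j|\chi^{m_j}|^2$. For $v\in\sigma$, put
\[
h(v)=\min_{m\in P}\langle m,v\rangle,\qquad k(v)=\min_j\langle m_j,v\rangle .
\]
We have $k(v)>0$ exactly when $v$ is interior to $\sigma$. In that case, the
face of $P$ on which $v$ is minimal is compact.

Every fan has a regular refinement, and a refinement induces a proper toric
morphism \cite[Theorems 11.1.9 and 3.4.11]{CLS}. Fix a regular subdivision
$\Sigma$ of $\sigma$ such that $h$ and $k$ are linear on each of its cones. Let
$\pi\colon X_\Sigma\to X$ be the associated morphism, and let $Y$ be the
preimage of a small ball $\{\rho<\eps_1\}$. We keep the names $f,\rho$ for the
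pullbacks to $Y$, so that $E=\pi^{-1}(0)$.

\begin{lemma}\label{lem iso}
For $\delta\ll\eps\ll1$, the map $\pi$ is biholomorphic near $L$ and identifies
$L$ with $\partial F$.
\end{lemma}

\begin{proof}
A ray cannot be subdivided, so $\pi$ is an isomorphism over the complement of
the orbits of dimension at most $1$. The closure of a $1$-dimensional orbit is a
line, on which $f$ vanishes identically or has an isolated zero at the origin.
In both cases, $\partial F$ misses this line.
\end{proof}

A maximal cone of $\Sigma$, with primitive generators $v_1,v_2,v_3$, gives a
chart $y$ in which $\chi^m=\prod y_i^{\langle m,v_i\rangle}$. Since $k$ is
linear on the cone, one of the monomials $\chi^{m_j}$ equals
$\prod y_i^{k(v_i)}$ and divides the others. So, for any $f$ with support in
$P$,
\begin{equation}\label{eq chart}
f=g\cdot\prod y_i^{h(v_i)},\qquad \rho=R\cdot\prod|y_i|^{2k(v_i)},
\end{equation}
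with $g$ holomorphic and $R$ smooth and positive. Call a point $p\in E$
\textbf{bad} for $f$ if
\[
g=y_1\partial_1g=y_2\partial_2g=y_3\partial_3g=0\quad\text{at }p .
\]
This does not depend on the chart, because the $y_i\partial_i$ span the
$T$-invariant vector fields and a change of chart multiplies $g$ by a unit.

\begin{lemma}\label{lem bad}
\begin{enumerate}
\item A Newton non degenerate function with polyhedron $P$ has no bad point.
\item If $f$ has support in $P$ and no bad point, then $(f,\rho)$ is monomial. A
smooth family of such functions satisfies the hypothesis of Proposition
\ref{prop family}.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $p\in E$, and let $v$ be the sum of the $v_i$ such that $y_i(p)=0$. Since
$\rho(p)=0$, we have $k(v)>0$, so the face $\Delta$ on which $v$ is minimal is
compact. As $h$ is linear on the cone, setting these $y_i$ equal to $0$ in $g$
leaves $f_\Delta/\prod y_i^{h(v_i)}$, a polynomial in the other variables. If
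$p$ were bad, replacing its zero coordinates by $1$ would give a common zero of
$f_\Delta$ and $df_\Delta$ in $T$.

2. If $g(p)\ne0$, take the coordinates $x_i=y_i-y_i(p)$. If $g(p)=0$, there is
an index $j$ with $y_j(p)\ne0$ and $\partial_jg(p)\ne0$, and we take $x_j=g$
instead. In both cases \eqref{eq chart} has the form \eqref{eq monomial}, since
the $y_i$ which do not vanish at $p$ are units. In a family, the same choice
works for nearby parameters.
\end{proof}

\subsection{Proof of the Theorem}

By Lemmas \ref{lem iso} and \ref{lem bad} and Proposition \ref{prop graph},
$\partial F$ is a graph manifold.

Let $f_0$ and $f_1$ be Newton non degenerate with the same polyhedron $P$, and
put $f_s=(1-s)f_0+sf_1$ for $s\in\C$. The pairs $(p,s)$ such that $p$ is bad for
$f_s$ form a closed analytic subset of $E\times\C$. Since $E$ is compact, its
projection to $\C$ is a closed analytic subset, by Remmert's proper mapping
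theorem. This subset contains neither $0$ nor $1$, so it is discrete, and a
smooth path from $0$ to $1$ avoids it. By Lemma \ref{lem bad}, Proposition
\ref{prop family} applies along this path. Hence the Milnor fiber boundaries of
$f_0$ and $f_1$ are orientation-preserving diffeomorphic. \qed

\section{Construction of the plumbing graph}\label{sec graph}

We now list the pieces found in Proposition \ref{prop graph}, for $f$ as in the
Theorem. We denote by $\ell(Q)$ the integral length of a lattice segment $Q$,
and by $i(Q)$ the number of interior lattice points of a lattice polygon $Q$.

\subsection{The graph $\Gamma$}

Let $\cV\subset N$ consist of $0$ and of the primitive generators of the rays of
$\Sigma$. For a generator $v$, let $D_v$ be its toric divisor and put
$\mu(v)=h(v)$. Put $D_0=\{g=0\}$ and $\mu(0)=1$. Thus the divisor of $f$ is
$\sum\mu(v)D_v$. Call $v\in\cV$ \textbf{inner} if it is interior to $\sigma$,
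and \textbf{outer} otherwise. In particular, $0$ is outer.

Let $I\subset\cV$ lie in a cone of $\Sigma$, and contain an inner element and an
outer element with $\mu>0$. Let $\Delta_I$ be the compact face of $P$ on which
$\sum_{v\in I}v$ is minimal, and put
\[
D_I=\bigcap_{v\in I}D_v,\qquad
Q_I=\begin{cases}\Delta_I&\text{if }0\in I,\\
\Conv(\{0\}\cup\Delta_I)&\text{if }0\notin I.\end{cases}
\]
If $Q_I$ is not a point, we call $I$ a \textbf{pair} or a \textbf{triple},
according as it has two or three elements. For a pair, $Q_I$ is a polygon or a
segment. For a triple, it is a segment.

\begin{defn}\label{def Gamma}
The plumbing graph $\Gamma$ is built as follows.
\begin{enumerate}
\item A pair $I=\{u,w\}$, with $u$ inner, gives one vertex of genus $i(Q_I)$ if
$Q_I$ is a polygon, and $\ell(Q_I)$ vertices of genus $0$ if $Q_I$ is a segment.
Label them by the primitive vector $n_I\in N$ on the ray through
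$\mu(w)u-\mu(u)w$.
\item A triple $J=I\cup\{t\}$ with $\mu(t)=0$ gives $\ell(Q_J)$ arrows labelled
$t$, attached to the pair $I$.
\item Any other triple $J$ contains exactly two pairs $I,I'$, and gives
$\ell(Q_J)$ chains joining them. The intermediate vertices of each chain have
genus $0$. They are labelled, in order, by the primitive generators of the new
rays in a regular subdivision of the cone spanned by $n_I$ and $n_{I'}$. All
edges have sign $+$ if $J$ has two inner elements, and sign $-$ otherwise.
\item If a pair $I$ has several vertices, then $Q_J=Q_I$ for every triple
$J\supset I$. The $j$-th chain or arrow of $J$ is attached to the $j$-th vertex.
\item The Euler number $e$ of a vertex with label $n$ is given by
\begin{equation}\label{eq balance}
e\,n+\sum_{\text{edges}}\pm\,n'+\sum_{\text{arrows}}t=0 .
\end{equation}
The sums run over the edges and arrows at this vertex, $\pm$ is the sign of the
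edge, and $n'$ is the label at its other end.
\end{enumerate}
Finally, erase the labels and the arrows.
\end{defn}

\begin{ex}
Let $f=x^3+y^3+xyz$ on $\C^3$, which is singular along the $z$-axis. We obtain a
fan $\Sigma$ by joining $u=(1,1,1)$ to the three basis vectors and to
$w_1=(2,1,0)$, $w_2=(1,1,0)$, $w_3=(1,2,0)$. The values of $\mu$ at
$u,w_1,w_2,w_3$ are $3,3,2,3$, and $\mu$ vanishes at the basis vectors. The
graph $\Gamma$ is a cycle with four negative edges and the following vertices,
all of genus $0$.
\[
\begin{array}{c|cccc}
\text{pair}&\{u,0\}&\{u,w_1\}&\{u,w_2\}&\{u,w_3\}\\ \hline
\text{label}&(1,1,1)&(-1,0,1)&(-1,-1,2)&(0,-1,1)\\
\text{arrows}&3\times(0,0,1)&3\times(1,0,0)&\text{none}&3\times(0,1,0)\\
\text{Euler number}&-1&3&1&3
\end{array}
\]
\end{ex}

\subsection{Identification with the boundary of the Milnor fiber}

\begin{prop}
The oriented manifolds $\partial F$ and $L_\Gamma$ are diffeomorphic.
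\end{prop}

\begin{proof}
\emph{The curve $\cC$.} The set $E$ is the union of the inner divisors, and $Z$
is the union of the outer divisors with $\mu>0$. As in the proof of Lemma
\ref{lem bad}, the restriction of $g$ to an intersection of toric divisors
inside $E$ is a truncation $f_\Delta$ divided by a monomial.
\begin{itemize}
\item If $\Delta$ is a point, this restriction is a non-zero constant.
\item If $\Delta$ is a segment, it is a polynomial in one monomial, with
$\ell(\Delta)$ simple non-zero roots. Each root gives a point of $D_J$ for every
triple with $Q_J=\Delta$. It also gives a sphere in $D_I$ for every pair with
$Q_I=\Delta$, and this sphere contains that point when $J\supset I$.
\item If $\Delta$ is a polygon, it defines a non degenerate curve in a compact
toric surface. By Khovanskii's theorem \cite{Kho78}, this curve is connected, of
genus $i(\Delta)$.
\end{itemize}
Hence $\cC$ is the union of the curves $D_I$ over all pairs, and its points
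lying on three divisors form the sets $D_J$ over all triples. These points are
nodes, unless $\mu(t)=0$ for some $t\in J$. In that case too, we choose the
metric of Proposition \ref{prop graph} to be Euclidean in an exact chart at each
point of $D_J$. Then $L\cap D_t$ is a union of fibers. These \emph{marked
fibers} make up $L\setminus T$.

If $0\in J$, then $D_J$ has $\ell(Q_J)$ points, and the multiplicities at each
of them have greatest common divisor $1$. If $0\notin J$, then $D_J$ is one
point. The multiplicities there are the coordinates of the vertex $\Delta_J$ in
the basis dual to $J$, so their greatest common divisor is $\ell(Q_J)$. By
\eqref{eq smooth} and \eqref{eq node}, every triple gives $\ell(Q_J)$ thickened
tori or marked fibers.

\smallskip
\emph{Vertices.} For a pair $I=\{u,w\}$, the part $S_I$ of $S$ over $D_I$ has
degree $d=\gcd(\mu(u),\mu(w))$. If $w=0$, then $d=1$, and the list above gives
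rules 1 and 4 apart from the labels. So let $w\ne0$, in which case $D_I$ is a
sphere.

Suppose that $\Delta_I$ is a vertex $m$, and put $\ell=\ell([0,m])$. The
function $f/\chi^m$ is holomorphic near the union of the curves $D_{I'}$ with
$Q_{I'}=[0,m]$, and equals $c_m$ on it. So $f$ has a holomorphic $\ell$-th root
$\xi$ near this union. The $\ell$ values of $\xi$ split the corresponding part
of $L$ into $\ell$ open and closed subsets. In an exact chart at $D_J$, for
$J\supset I$, the function $\xi$ is a constant multiple of $z^{a/\ell}$. So each
subset contains exactly one thickened torus or marked fiber of $J$. It follows
that $S_I$ has $\ell$ components, attached as in rule 4. They have genus $0$,
because they cover a sphere with at most two holes.

Suppose that $\Delta_I$ is a segment $[m,m']$ of length $\ell$, so that $Q_I$ is
a triangle. Then $D_I$ meets $D_0$ in $\ell$ points, and $S_I$ has a single
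boundary circle over each of them. Hence $S_I$ is connected. Taking into account
the two torus-fixed points of $D_I$, the Riemann--Hurwitz formula for its genus
$\gamma$ reads
\[
2-2\gamma=-d\ell+\beta,\qquad \beta:=\ell+\ell([0,m])+\ell([0,m']).
\]
Complete $u,w$ to a basis of $N$. In the dual basis, $m=(\mu(u),\mu(w),*)$ and
$m'-m=(0,0,\pm\ell)$, so $d\ell$ is twice the lattice area of $Q_I$. Pick's
formula $d\ell=2i(Q_I)+\beta-2$ now gives $\gamma=i(Q_I)$.

\smallskip
\emph{Labels and chains.} Take an exact chart at a point of $D_J$, with
$J=\{u,w,t\}$, in which $z_1,z_2,z_3$ vanish on $D_u,D_w,D_t$. The order of
$\chi^m$ along $D_v$ is $\langle m,v\rangle$ for every $v\in\cV$, including
$v=0$. So a loop with winding numbers $\omega=(\omega_1,\omega_2,\omega_3)$ has
the class
\[
\omega_1u+\omega_2w+\omega_3t\ \in\ N=H_1(T,\Z).
\]
An oriented fiber over $D_{\{u,w\}}$ has $\omega=(\mu(w),-\mu(u),0)/d$, so its
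class is $n_{\{u,w\}}$. The meridian of a marked fiber has $\omega=(0,0,1)$, so
its class is $t$.

At a node, the first homology group of each torus in \eqref{eq node} is
$\{\omega\in\Z^3:a\cdot\omega=0\}$. It maps isomorphically onto a saturated
sublattice of $N$. This is clear if $0\notin J$, since $J$ is then a basis. If
$0\in J$, it holds because $\mu(0)=1$, so that the other two winding numbers are
free coordinates on this group. The subdivision used in Lemma \ref{lem plumb}
can therefore be made in $N$, and it gives the chains of rule 3.

\smallskip
\emph{Signs and Euler numbers.} In Lemma \ref{lem plumb}, orient the torus as
part of the boundary of the bundle with fiber $\phi$. The sign of the $j$-th
edge is the intersection number $\phi_{j-1}\cdot\phi_j$, which has the sign of
$\phi\cdot\phi'$. If that bundle lies over the $z_3$-axis, $\phi\cdot\phi'$ is
the winding number of $z_3$ along $\phi'$. By \eqref{eq winding}, it is positive
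exactly when $b_3>0$, that is, when $J$ has two inner elements.

Finally, apply \eqref{eq euler} to each piece with its marked fibers removed.
What remains lies in $T$, and the image of this relation in $H_1(T,\Z)$ is
\eqref{eq balance}. It determines $e$, because $n\neq0$.
\end{proof}

\end{document}
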